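\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand\Z{\mathbb{Z}}
\newcommand\lk{\operatorname{Lk}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\aga{A(\Gamma)}
\newcommand\Salv{\widetilde{S}(\Gamma)}
\newcommand\U{\mathcal{U}}
\newcommand\gate{\mathfrak{g}}

\begin{document}

\title[Distortion and the Howson property]{Distortion and the Howson property in right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subgroup of a right-angled Artin group is undistorted as soon as its intersections with the parabolic subgroups are finitely generated. Such a subgroup has a finite classifying space, and if it contains no $\Z^2$ then it is hyperbolic and virtually compact special. By adding one element-wise condition we obtain an algebraic characterization of all convex cocompact subgroups. The undistortion theorem holds for actions on arbitrary finite products of trees, and has applications to special groups and to Coxeter groups.
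\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $\Gamma$ be a finite simplicial graph and $\aga$ its right-angled Artin group. The finitely generated subgroups of $\aga$ can be very complicated. They may fail to be finitely presented \cite{BB}, and their distortion need not be bounded by any recursive function \cite{Mih}. At the other extreme are the convex cocompact subgroups, which are the groups of compact special cube complexes \cite{HW}. One would like to tell from the algebra of a subgroup where it lies between these extremes.

Koberda, Mangahas and Taylor \cite{KMT} did this for two classes of free subgroups. A finitely generated subgroup which meets all conjugates of join subgroups trivially is quasiconvex, and indeed stable. One which meets all conjugates of star subgroups trivially is undistorted. By a separate argument they showed that a subgroup of the second kind meets each standard subgroup $A(\Lambda)$ in a finitely generated group, and they called this the Howson property.

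In this article we show that the Howson property by itself controls the geometry of a subgroup. No freeness or triviality of intersections is needed, and $\Gamma$ is arbitrary.

\subsection{Main results}
A \emph{parabolic subgroup} of $\aga$ is a conjugate of $A(\Lambda)$, where $\Lambda\subset\Gamma$ is an induced subgraph. We say that $H\le\aga$ is a \emph{Howson subgroup} if $H\cap P$ is finitely generated for every parabolic subgroup $P$, including $P=\aga$.

\begin{thm}\label{t:howson}
Let $H$ be a Howson subgroup of $\aga$. Then:
\begin{itemize}
\item[(1)] $H$ is undistorted in $\aga$.
\item[(2)] $H$ has a finite classifying space.
\item[(3)] The subgroups $H\cap P$, with $P$ parabolic, fall into finitely many $H$--conjugacy classes.
\item[(4)] If $H$ contains no $\Z^2$, then $H$ is hyperbolic and virtually compact special.
\end{itemize}
\end{thm}

For a finitely generated $H$, it is enough to test the Howson property on the parabolic subgroups contained in conjugates of the link subgroups $A(\lk(v))$; see Lemma \ref{l:links}. Thus distortion in a right-angled Artin group always has an algebraic witness: an infinitely generated intersection with a parabolic subgroup which commutes with a conjugate of a generator.

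Our second theorem identifies the convex cocompact subgroups. A \emph{join parabolic} is a conjugate of $A(\Lambda_1)\times A(\Lambda_2)$, where $\Lambda_1,\Lambda_2$ are nonempty and span a join in $\Gamma$. We say that $H$ is \emph{factor-closed} if, whenever $P_1\times P_2$ is such a conjugate and $ab\in H$ with $a\in P_1$ and $b\in P_2$, some positive power of $a$ lies in $H$. This is a condition on one element at a time.

\begin{thm}\label{t:convex}
For a finitely generated subgroup $H\le\aga$, the following are equivalent.
\begin{itemize}
\item[(1)] $H$ is convex cocompact.
\item[(2)] $H\cap P$ is convex cocompact for every join parabolic $P$.
\item[(3)] $H$ is a factor-closed Howson subgroup.
\end{itemize}
\end{thm}

Purely loxodromic subgroups satisfy (2) because all the intersections are trivial. Likewise, star-free subgroups are Howson by Lemma \ref{l:links}. So the quasiconvexity, undistortion and finite generation statements of \cite{KMT} are the cases of our results in which the relevant intersections are trivial.

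Part (1) of Theorem \ref{t:howson} is an instance of a general fact about trees. All trees here are simplicial, they need not be locally finite, and actions are without inversions.

\begin{thm}\label{t:trees}
Let a finitely generated group $H$ act on trees $T_1,\dots,T_n$. Suppose that every finite intersection of edge stabilizers, taken from any of these trees, is finitely generated, and that every vertex of $T_1\times\dots\times T_n$ has finite stabilizer. Then the orbit maps $H\to T_1\times\dots\times T_n$ are quasi-isometric embeddings.
\end{thm}

We do not assume that the action on the product is proper, or that it is cocompact on any convex subset.

\subsection{Motivation from mapping class groups}
Farb and Mosher \cite{FM} asked whether a finitely generated, purely pseudo-Anosov subgroup of $\Mod(S)$ must be convex cocompact. Bestvina, Bromberg, Kent and Leininger \cite{BBKL} proved that this holds for undistorted subgroups. The question therefore comes down to whether a condition on the intersections of $H$ with the reducible subgroups can rule out distortion.

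We do not answer the question of Farb and Mosher. What we prove is a strong form of its analogue in $\aga$, where trivial intersections are replaced by finitely generated ones. This transfers to the subgroups of any undistorted right-angled Artin subgroup of $\Mod(S)$, such as those of Clay, Leininger and Mangahas \cite{CLM}: their Howson subgroups are undistorted in $\Mod(S)$, whether or not they contain reducible elements.

\subsection{Motivation from cubical geometry}
A \emph{group} is said to have the Howson property if any two of its finitely generated subgroups have finitely generated intersection. Quasiconvex subgroups of a hyperbolic group have quasiconvex intersection \cite{Short}, and this is the usual way to prove the property. Our results give converses.

\begin{cor}\label{c:special}
Let $G$ be a virtually compact special group.
\begin{itemize}
\item[(1)] If $G$ has the Howson property, then every finitely generated subgroup of $G$ is undistorted and finitely presented.
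\item[(2)] If $G$ is hyperbolic, then $H\le G$ is quasiconvex if and only if $H\cap Q$ is finitely generated for every quasiconvex $Q\le G$.
\end{itemize}
\end{cor}

By Agol's theorem \cite{Agol}, part (2) applies to all cubulated hyperbolic groups.

\begin{cor}\label{c:coxeter}
A finitely generated subgroup of a finitely generated Coxeter group is undistorted, provided that it meets the centralizer of each finite set of reflections in a finitely generated group.
\end{cor}

Let us indicate the closest earlier work besides \cite{KMT}. In a hyperbolic group, quasiconvexity of a subgroup can be tested one splitting at a time by combination theorems \cite{BF,Kap}, so experts may recognize part (2) of Corollary \ref{c:special}. That approach is not available in $\aga$, whose splittings are far from acylindrical. Moreover, a graph of undistorted subgroups can be distorted. Fioravanti \cite{Fio} proves undistortion for fixed subgroups of certain automorphisms, using that they are coarsely closed under medians; Howson subgroups need not have that property. Part (3) of Theorem \ref{t:howson} is a finiteness property of the kind that Huang and Wise \cite{HuW} call finite stature.

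The basic move in Section \ref{s:paths}, rerouting an excursion through a stabilizer, is the classical one from Bass--Serre theory. For two trees, the resulting connectivity statement is reminiscent of the connected fibers of Guirardel's core \cite{Gui}. Our point is that the move can be made in any number of trees at once, with uniform constants.

\subsection{Organization of paper}
Section \ref{s:background} contains background and examples. In Section \ref{s:paths} we prove our main tool, Proposition \ref{p:connect}. We prove Theorem \ref{t:trees} in Section \ref{s:undistorted}, Theorem \ref{t:howson} in Section \ref{s:howson}, and Theorem \ref{t:convex} in Section \ref{s:convex}. The corollaries are deduced in Section \ref{s:apps}.

\section{Background}\label{s:background}

\subsection{Trees and hyperbolic groups}
A finitely generated subgroup is \emph{undistorted} if its inclusion is a quasi-isometric embedding for word metrics. We use the following known results.

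\begin{itemize}
\item[(T1)] If a finitely generated group acts on a tree, then it acts cocompactly on the subtree spanned by any orbit. If all edge stabilizers are finitely generated, then so are all vertex stabilizers. See \cite{DD}.
\item[(T2)] Suppose $H$ acts cocompactly on a tree, the vertex stabilizers are hyperbolic, and the edge stabilizers are quasiconvex in the adjacent vertex stabilizers. If all sufficiently long segments have trivial pointwise stabilizer, then $H$ is hyperbolic. See \cite{BF,Kap}.
\item[(T3)] If a hyperbolic group is the fundamental group of a finite graph of virtually compact special groups with quasiconvex edge groups, then it is virtually compact special. This is Wise's quasiconvex hierarchy theorem \cite{Wise}.
\item[(T4)] A hyperbolic group has only finitely many conjugacy classes whose stable translation length is below a given bound. See \cite[III.$\Gamma$.3]{BH}.
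\end{itemize}

\subsection{Parabolic subgroups}
For $\Lambda\subset\Gamma$, let $\Lambda^\perp$ be the subgraph spanned by the vertices adjacent to all vertices of $\Lambda$. The \emph{rank} of $P=gA(\Lambda)g^{-1}$ is the number of vertices of $\Lambda$.

Intersections of parabolic subgroups are parabolic, a proper inclusion of parabolic subgroups increases the rank, and the normalizer of $A(\Lambda)$ is $A(\Lambda)\times A(\Lambda^\perp)$; see \cite[Section 3]{AM}. In particular, every subgroup lies in a smallest parabolic subgroup, its \emph{parabolic closure}. Parabolic subgroups are closed under taking roots, since they are retracts and roots in $\aga$ are unique.

A \emph{standard coset} is a set $gA(\Lambda)$. Its stabilizer is $P=gA(\Lambda)g^{-1}$. The union of all standard cosets with stabilizer $P$ is
\[\Pi(P)=gA(\Lambda\cup\Lambda^\perp),\]
and the stabilizer of $\Pi(P)$ is the normalizer of $P$.

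\subsection{The Salvetti complex and its hyperplanes}\label{s:salvetti}
We identify $\aga$ with the vertex set of the universal cover $\Salv$ of the Salvetti complex. We write $d$ for the word metric, and geodesics and convexity always refer to $d$. Standard cosets are convex.

If $Z$ is convex, each $x$ has a nearest point $\gate_Z(x)\in Z$, its \emph{gate}. The gate lies on a geodesic from $x$ to any given point of $Z$, and $d(x,Z)$ is the number of hyperplanes separating $x$ from $Z$. If $z$ lies on a geodesic from $x$ to $y$, then $\gate_Z(z)$ lies on a geodesic from $\gate_Z(x)$ to $\gate_Z(y)$. We also use the following standard fact; compare \cite[Section 3.1]{Huang}.

\begin{itemize}
\item[(G)] If $F,F'$ are standard cosets with stabilizers $P,P'$, then $\gate_F(F')$ is a standard coset with stabilizer $P\cap P'$.
\end{itemize}

A hyperplane labeled $v$ has two \emph{sides} $gA(\lk(v))$ and $gvA(\lk(v))$. Their union is its \emph{carrier}, which is convex. The stabilizer of the hyperplane is $gA(\lk(v))g^{-1}$.

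\begin{lem}\label{l:finiteorbit}
Let $K\le\aga$ have parabolic closure $P$. A hyperplane with finite $K$--orbit is stabilized by $P$. It crosses $\Pi(P)$, and it crosses no standard coset with stabilizer $P$.
\end{lem}
\begin{proof}
The stabilizer of the hyperplane is parabolic and contains a finite index subgroup of $K$. So it contains $K$, and hence $P$. Let $v$ be the label. By (G), a side of the hyperplane contains a coset $fA(\Lambda)$ with stabilizer $P$, where $\Lambda\subset\lk(v)$. The line $f\langle v\rangle$ lies in $\Pi(P)$ and crosses the hyperplane. The last claim holds because $v\notin\Lambda$.
\end{proof}

The hyperplanes labeled $v$ are pairwise disjoint. Let $T_v$ be the dual tree. Its vertices are the cosets of $A(\Gamma-v)$, its edges are the hyperplanes labeled $v$, and we let $o_v$ be the trivial coset. A convex set $Z$ projects to a subtree $Z_v\subset T_v$. Counting hyperplanes gives
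\begin{equation}\label{e:sum}
d(x,Z)=\sum_{v} d_{T_v}(xo_v,Z_v).
\end{equation}
In particular, $\aga$ embeds isometrically in $\prod_vT_v$ with the sum metric. The stabilizer of a vertex of this product has bounded orbits in $\aga$, and so is trivial.

A subgroup is \emph{convex cocompact} if it acts with finitely many orbits on a nonempty convex set. Equivalently, geodesics between its elements stay within bounded distance of it \cite{Hag}. In that case it acts with finitely many orbits on the convex hull of any finite union of orbits. Convex cocompact subgroups are finitely generated and undistorted. The class contains the parabolic subgroups, and is closed under finite intersections and under passing to finite index overgroups.

\subsection{Examples}
Every subgroup of $\Z^n$ is Howson. The subgroup $\{x+y+z=0\}$ of $\Z^3$ is neither factor-closed nor coarsely closed under medians.

Let $G\le\aga$ be convex cocompact and hyperbolic, and let $N\le G$ be finitely generated and distorted, for instance a fiber subgroup of a closed hyperbolic $3$--manifold group. By Theorem \ref{t:convex}, $G$ is factor-closed. As it contains no $\Z^2$, one of the two factors of any of its elements in a join parabolic is trivial. So $N$ is factor-closed, but it is not Howson. Thus neither half of Theorem \ref{t:convex}(3) can be omitted.

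Finally, the converse of Theorem \ref{t:howson}(1) fails. Sapir's example $\langle az,b\rangle\le\langle a,b\rangle\times\langle z\rangle$, recorded in \cite{KMT}, is a retract whose intersection with $\langle a,b\rangle$ is not finitely generated.

\section{Paths near subtrees}\label{s:paths}

In this section and the next, $H$ is a finitely generated group acting on trees $T_1,\dots,T_n$, and every finite intersection of edge stabilizers is finitely generated. Vertices, edges and subtrees may belong to any of the $T_i$. For a finite list $W$ of vertices and edges, let $H_W$ be the intersection of their stabilizers.

\begin{lem}\label{l:vertices}
Every $H_W$ is finitely generated.
\end{lem}
\begin{proof}
Induct on the number of vertices in $W$. Remove a vertex $w\in T_i$ to get a list $W'$. By induction, $H_{W'}$ is finitely generated and acts on $T_i$ with finitely generated edge stabilizers. Now apply (T1).
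\end{proof}

\subsection{Closeness}
Fix a word metric $d_H$ on $H$ and base vertices $o_i\in T_i$. A \emph{path} in $H$ is a path in the Cayley graph. Let $L\ge1$ be an integer such that each generator moves each $o_i$ by at most $L$.

Balls in $T_i$ may be infinite, so we measure closeness using $H$. For $h\in H$ and $R\ge1$, let $S_i(h,R)$ be the subtree of $T_i$ spanned by
\[\{ko_i : d_H(h,k)\le R\}.\]
This subtree is finite, it equals $hS_i(1,R)$, and it lies within distance $LR$ of $ho_i$. If $d_H(h,k)\le s$, then $S_i(h,R)\subset S_i(k,R+s)$.

We say that $h$ is \emph{$R$--close} to a subtree $U\subset T_i$ if $S_i(h,R)$ meets $U$. For a list $\U$ of subtrees, let $N(\U,R)$ be the set of elements of $H$ which are $R$--close to every member of $\U$. A vertex counts as a subtree.

Two observations will be used repeatedly. If $\alpha$ is a path from $x$ to $y$, then the union of the $S_i(h,R)$ over $h\in\alpha$ is a subtree. Moreover, each edge of the geodesic $[xo_i,yo_i]$ lies in $S_i(h,1)$ for some $h\in\alpha$.

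\begin{lem}\label{l:points}
For all $k$ and $R$ there is a $D$ such that the following hold for every list $W$ of at most $k$ vertices and all $x,y\in N(W,R)$.
\begin{itemize}
\item[(a)] $y$ is within distance $D$ of $H_Wx$.
\item[(b)] $x$ and $y$ are joined by a path in $N(W,D)$.
\item[(c)] If $H_W$ is finite, then $d_H(x,y)\le D$.
\end{itemize}
\end{lem}
\begin{proof}
Translating by $x^{-1}$, we may assume $x=1$. Then $W$ is drawn from the finite set $\bigcup_iS_i(1,R)$, so it suffices to treat one list $W$.

For $y\in N(W,R)$, the list $y^{-1}W$ is drawn from the same finite set. Since $y^{-1}W$ determines the coset $H_Wy$, the set $N(W,R)$ is a finite union of such cosets. This gives (a) and (c). As $H_W$ is finitely generated, $1$ and $y$ are joined by a path which stays within a bounded distance $s$ of $H_W$. Since $H_W\subset N(W,R)$, this path lies in $N(W,R+s)$.
\end{proof}

\subsection{Rerouting}
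The next statement extends part (b) from vertices to arbitrary subtrees. There may be infinitely many orbits of subtrees, and it is essential that the constant does not depend on them.

\begin{prop}[Connectivity]\label{p:connect}
For all $k$ and $R$ there is an $R'\ge R$ such that, for every list $\U$ of at most $k$ subtrees, any two points of $N(\U,R)$ are joined by a path in $N(\U,R')$.
\end{prop}
\begin{proof}
We induct on the number of members of $\U$ which are not single vertices, proving the statement for all $R$ at once. When this number is zero, use Lemma \ref{l:points}(b).

Otherwise let $U\subset T_i$ be such a member, and let $\U'$ be the rest of the list. Given $x,y\in N(\U,R)$, induction provides a path $\alpha$ from $x$ to $y$ in $N(\U',R_1)$, where $R_1\ge R$ is uniform.

Let $h_1,\dots,h_m$ be a maximal run of consecutive points of $\alpha$ which are not $R$--close to $U$. Let $h_0$ and $h_{m+1}$ be the points just before and after it. The union of the $S_i(h_j,R)$ for $1\le j\le m$ is a subtree disjoint from $U$. Let $w$ be the vertex of $U$ nearest to it. The subtree $S_i(h_0,R)$ contains $h_1o_i$ and meets $U$, so it contains $w$. The same holds for $S_i(h_{m+1},R)$. Therefore
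\[h_0,\ h_{m+1}\in N(\U'\cup\{w\},R_1).\]
By induction again, $h_0$ and $h_{m+1}$ are joined by a path in $N(\U'\cup\{w\},R_2)$, where $R_2\ge R_1$ is uniform. Since $w\in U$, this path lies in $N(\U,R_2)$. Replacing every maximal run in this way gives a path from $x$ to $y$ in $N(\U,R_2)$.
\end{proof}

\section{Undistortion}\label{s:undistorted}

Proposition \ref{p:connect} joins two elements of $H$ by a path which stays near the geodesic between them in each tree. It gives no bound on the length of that path. We obtain one by treating the trees one at a time.

\begin{proof}[Proof of Theorem \ref{t:trees}]
Put $\rho(x,y)=\sum_id_{T_i}(xo_i,yo_i)$, so that $\rho\le nL\,d_H$. We prove the following statement by downward induction on $j$. The case $j=0$ is the theorem.

\smallskip
\noindent$(*_j)$ \emph{For every $R$ there is a $C$ such that, for every list $W=(w_1,\dots,w_j)$ of vertices $w_i\in T_i$ and all $x,y\in N(W,R)$,}
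\[d_H(x,y)\le C(\rho(x,y)+1).\]

Statement $(*_n)$ follows from Lemma \ref{l:points}(c). Assume $(*_{j+1})$ and fix $R$. All constants below are independent of $W,x,y$. Write $\delta(x,y)=d_{T_{j+1}}(xo_{j+1},yo_{j+1})$.

Let $x,y\in N(W,R)$, and let $I_i=[xo_i,yo_i]$. Apply Proposition \ref{p:connect} to the list consisting of $W$ and $I_1,\dots,I_n$. We get a path $\alpha$ from $x$ to $y$ whose points are $R'$--close to every member of this list. Each $z\in\alpha$ has $d_{T_i}(zo_i,I_i)\le LR'$, and so
\begin{equation}\label{e:between}
\rho(x,z)+\rho(z,y)\le\rho(x,y)+E,\qquad E=2nLR'.
\end{equation}
Adding this inequality for two points $z,z'\in\alpha$ shows that $\rho(z,z')\le\rho(x,y)+E$. Let $u_0,\dots,u_m$ be the vertices of $I_{j+1}$ in order, so that $m=\delta(x,y)$.

\smallskip
\emph{Step 1: a crude bound.} For $1\le l\le m$ choose $z_l\in\alpha$ which is $1$--close to both $u_{l-1}$ and $u_l$. Put $z_0=x$ and $z_{m+1}=y$. Then $z_l$ and $z_{l+1}$ lie in $N(W\cup\{u_l\},R')$ for $0\le l\le m$. Applying $(*_{j+1})$ to each of these pairs gives a constant $C_1$ with
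\begin{equation}\label{e:crude}
d_H(x,y)\le C_1\,(\delta(x,y)+1)\,(\rho(x,y)+1)
\end{equation}
for all $x,y\in N(W,R)$.

\smallskip
\emph{Step 2: subdivision.} Let $D$ be an integer as in Lemma \ref{l:points} for $j$ and $R'$, and put $M=L(D+1)+1$. Suppose $\delta(x,y)>M$. Choose $z\in\alpha$ which is $1$--close to $u_M$. Since $x,z\in N(W,R')$, there is an $x'\in H_Wx$ with $d_H(x',z)\le D$.

The point $x'$ lies in $N(W,R)$, with the original constant $R$. Also $x'o_{j+1}$ is within distance $M-1$ of $u_M$. Together with \eqref{e:between}, this gives
\begin{gather*}
\delta(x,x')\le2M,\qquad \delta(x',y)\le\delta(x,y)-1,\\
\rho(x,x')+\rho(x',y)\le\rho(x,y)+E',
\end{gather*}
where $E'=E+2nLD$.

We may now repeat the construction for the pair $x',y$, with the same constants, and continue until the $\delta$--distance to $y$ is at most $M$. This yields points $x=x_0,x_1,\dots,x_s=y$ in $N(W,R)$ such that $s\le\delta(x,y)+1$ and
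\[\delta(x_l,x_{l+1})\le2M,\qquad \sum_{l}\rho(x_l,x_{l+1})\le\rho(x,y)+sE'.\]
Applying \eqref{e:crude} to consecutive points, we find
\[d_H(x,y)\le C_1(2M+1)\bigl(\rho(x,y)+s(E'+1)\bigr).\]
Since $s\le\rho(x,y)+1$, this proves $(*_j)$.
\end{proof}

\section{The structure of Howson subgroups}\label{s:howson}

From now on the trees are the $T_v$ of Subsection \ref{s:salvetti}, and $n$ is the number of vertices of $\Gamma$.

\begin{lem}\label{l:links}
Let $H\le\aga$ be finitely generated. Suppose $H\cap P$ is finitely generated for each parabolic $P$ contained in a conjugate of a link subgroup. Then $H$ is Howson, and its action on the trees $T_v$ satisfies the hypotheses of Theorem \ref{t:trees}.
\end{lem}
\begin{proof}
An intersection of one or more edge stabilizers in $\aga$ is a parabolic subgroup of the stated kind, and vertices of the product have trivial stabilizer. This proves the second claim. The subgroup $gA(\Lambda)g^{-1}$ is the intersection of the stabilizers of the vertices $go_v$ with $v\notin\Lambda$. So the first claim follows from Lemma \ref{l:vertices}.
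\end{proof}

\subsection{Approaching a parallel set}
A subgroup $K\le H$ with parabolic closure $P$ preserves both $H$ and $\Pi(P)$. We show that these two sets come within a distance of each other which does not depend on $K$.

\begin{prop}\label{p:approach}
Let $H$ be a Howson subgroup. There is an $R$ with the following property. Let $K\le H$ have parabolic closure $P$. Let $W$ be empty, or consist of one vertex which is fixed by $K$ and satisfies $N(W,1)\ne\emptyset$. Then there is a $z\in N(W,R)$ with $d(z,\Pi(P))\le R$.
\end{prop}
\begin{proof}
Write $\Pi=\Pi(P)$. Number the trees $T_1,\dots,T_n$, and let $\Pi_i\subset T_i$ be the image of $\Pi$. Choose $x\in N(W,1)$, and let $\mathcal S$ be the finite set of hyperplanes separating $x$ from $\Pi$. By Lemma \ref{l:finiteorbit}, each of these has infinite $K$--orbit. By Neumann's separation lemma \cite{Neu}, a finite set of points with infinite orbits can be translated off any given finite set. So there are $k_1,\dots,k_{2^n}\in K$ for which the sets $k_l\mathcal S$ are pairwise disjoint.

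Put $x_l=k_lx\in N(W,1)$. The hyperplanes separating $x_l$ from $\Pi$ are those of $k_l\mathcal S$. For a set $J$ of indices, let $U_i(J)$ be the subtree spanned by $\Pi_i$ and the vertices $x_lo_i$ with $l\in J$. If $J$ and $J'$ are disjoint, then $U_i(J)$ and $U_i(J')$ share no edge outside $\Pi_i$. Hence no component of $T_i-\Pi_i$ meets both, and
\begin{equation}\label{e:cross}
\text{every subtree meeting $U_i(J)$ and $U_i(J')$ meets $\Pi_i$.}
\end{equation}

We claim that there are constants $R_0,\dots,R_n$, depending only on $H$, such that for each $J$ with $|J|=2^j$ some $z_J\in H$ is $R_j$--close to all members of the list
\[W,\quad \Pi_1,\dots,\Pi_j,\quad U_{j+1}(J),\dots,U_n(J).\]
For $j=0$ take $z_{\{l\}}=x_l$ and $R_0=1$.

For the inductive step, let $J,J'$ be disjoint sets of size $2^j$. Both $z_J$ and $z_{J'}$ are $R_j$--close to all members of the list
\[W,\quad \Pi_1,\dots,\Pi_j,\quad U_{j+2}(J\cup J'),\dots,U_n(J\cup J').\]
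By Proposition \ref{p:connect}, they are joined by a path $\alpha$ whose points are $R_{j+1}$--close to all these members, where $R_{j+1}\ge R_j$ is uniform. The union of the $S_{j+1}(h,R_{j+1})$ over $h\in\alpha$ is a subtree meeting $U_{j+1}(J)$ and $U_{j+1}(J')$. By \eqref{e:cross}, some point of $\alpha$ is $R_{j+1}$--close to $\Pi_{j+1}$. Take it as $z_{J\cup J'}$. This proves the claim.

For $j=n$ we obtain $z\in N(W,R_n)$ which is $R_n$--close to every $\Pi_i$. By \eqref{e:sum}, $d(z,\Pi)\le nLR_n$.
\end{proof}

\subsection{Proof of Theorem \ref{t:howson}}
Part (1) follows from Lemma \ref{l:links}, Theorem \ref{t:trees} and \eqref{e:sum}.

For (3), let $K$ be the intersection of $H$ with a parabolic subgroup, and let $P$ be the parabolic closure of $K$. Then $K=H\cap P$. By Proposition \ref{p:approach} with $W$ empty, we may conjugate by an element of $H$ so that $\Pi(P)$ contains a point $g$ with $d(1,g)\le R$. Then $P=gA(\Lambda)g^{-1}$, and there are finitely many choices for $g$ and $\Lambda$.

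We prove (2) and (4) by induction on $n$, the case $n=0$ being trivial. Fix a vertex $v$ of $\Gamma$, and let $T\subset T_v$ be the subtree spanned by $Ho_v$. By (T1), $H$ acts cocompactly on $T$. Each vertex or edge stabilizer is the intersection of $H$ with a proper parabolic subgroup, and so is conjugate to a Howson subgroup of a right-angled Artin group with fewer generators. Thus $H$ is the fundamental group of a finite graph of groups with finite classifying spaces, which gives (2).

Now suppose that $H$ contains no $\Z^2$. By induction, the vertex stabilizers are hyperbolic and virtually compact special. By (1), the edge stabilizers are undistorted in $\aga$, hence in $H$ and in the adjacent vertex stabilizers. In view of (T2) and (T3), it remains to bound the length of a segment $w_0,\dots,w_m$ of $T$ which is fixed pointwise by some $g\ne1$ in $H$.

Let $P$ be the parabolic closure of $\langle g\rangle$. It fixes each $w_l$, because vertex stabilizers in $\aga$ are parabolic. Every vertex of $T$ lies in some $S_v(h,1)$. So Proposition \ref{p:approach} gives, for each $l$, an element $z_l\in H$ such that
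\[z_l^{-1}w_l\in S_v(1,R)\quad\text{and}\quad z_l=p_lb_l,\]
where $p_l\in\Pi(P)$ and $d(1,b_l)\le R$. The pair $(z_l^{-1}w_l,b_l)$ lies in a finite set depending only on $H$.

Suppose that $m$ is at least the size of this set. Then the pairs agree for some $l\ne l'$, and the element
\[h=z_lz_{l'}^{-1}=p_lp_{l'}^{-1}\]
lies in $H$, normalizes $P$, and takes $w_{l'}$ to $w_l$. In particular $h\notin P$. The quotient of the normalizer by $P$ is a right-angled Artin group, so $h$ has infinite order modulo $P$.

The group $K=H\cap P$ is hyperbolic by induction and undistorted by (1). The elements $h^jgh^{-j}\in K$ all have the same stable translation length in $\aga$, so their stable translation lengths in $K$ are bounded. By (T4) there are $j\ne j'$ and $k\in K$ such that $c=h^{-j}kh^{j'}$ commutes with $g$. Since $c$ has infinite order modulo $P$ and $1\ne g\in P$, we get $\langle g,c\rangle\cong\Z^2$. This contradiction bounds $m$ and proves (4).\qed

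\section{Proof of Theorem \ref{t:convex}}\label{s:convex}

Fix a finitely generated $H\le\aga$. A point $x\in\aga$ is \emph{$C$--near} if $d(x,H)\le C$.

\begin{lem}\label{l:uniform}
For each $C$ there is a $C'$ such that the following holds. If $F$ is a standard coset and $H\cap\Stab(F)$ is convex cocompact, then every point on a geodesic between two $C$--near points of $F$ is $C'$--near.
\end{lem}
\begin{proof}
After translating by $H$, we may assume that $F$ meets the ball of radius $C$ about $1$. This leaves finitely many $F$. If $hb$ and $h'b$ lie in $F$, with $h,h'\in H$, then $h'h^{-1}\in H\cap\Stab(F)$. Hence the $C$--near points of $F$ form finitely many orbits under $H\cap\Stab(F)$, and so does their convex hull.
\end{proof}

\subsection{From joins to the whole group}

\begin{prop}\label{p:joins}
If $H\cap P$ is convex cocompact for every join parabolic $P$, then $H$ is convex cocompact.
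\end{prop}
\begin{proof}
We induct on $n$. A nontrivial link subgroup lies in a join parabolic, so $H$ is Howson by Lemma \ref{l:links}.

Fix a vertex $v$ of $\Gamma$, and let $T\subset T_v$ be the subtree spanned by $Ho_v$. For a vertex $w$ of $T$, let $X_w$ be the corresponding coset of $A(\Gamma-v)$. The group $H\cap\Stab(X_w)$ is finitely generated and inherits the hypothesis, so it is convex cocompact by induction. Thus Lemma \ref{l:uniform} applies to each $X_w$.

For an edge $e$ of $T$, let $E_e$ be the carrier of the corresponding hyperplane, $P_e$ its stabilizer in $\aga$, and $\gate_e$ the gate map to $E_e$. Since $H$ acts cocompactly on $T$, there is a $C_0$ such that each side of each $E_e$ contains a $C_0$--near point. If $e'$ lies between $e$ and $e''$ in $T$, then $\gate_e=\gate_e\circ\gate_{e'}$ on $E_{e''}$.

Call a set of pairs $(e,e')$ of edges of $T$ \emph{controlled} if for each $C$ there is a $C'$ such that, for each pair in the set, $\gate_e$ sends the $C$--near points of $E_{e'}$ to $C'$--near points.

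The set of adjacent pairs is controlled. Indeed, let $e\ne e'$ share the vertex $w$, and let $x\in E_{e'}$ be $C$--near. Moving $x$ by at most one edge, without changing $\gate_e(x)$, we may assume $x\in X_w$. Then $\gate_e(x)$ lies on a geodesic from $x$ to a $C_0$--near point of $E_e\cap X_w$, and Lemma \ref{l:uniform} applies.

\smallskip
\emph{Claim: the set of all pairs is controlled.} We show by downward induction on $k$ that the set of pairs for which $P_e\cap P_{e'}$ has rank at least $k$ is controlled. For $k\ge n$ this set is empty. Assume the statement for $k+1$.

Let $e_0,\dots,e_m$ be the edges of a segment of $T$, with $m\ge1$. Write $E_i$ and $\gate_i$ for $E_{e_i}$ and $\gate_{e_i}$. Let $P_{ij}=P_{e_i}\cap P_{e_j}$, which is the pointwise stabilizer of the segment from $e_i$ to $e_j$. Suppose that $P=P_{0m}$ has rank $k$, and let $x\in E_m$ be $C$--near. In what follows, \emph{near} means $C'$--near for a constant $C'$ depending only on $C$, $k$ and $H$.

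Let $j\ge1$ be least with $P_{0j}=P$. Either $j=1$, or $P_{0,j-1}$ has rank greater than $k$. So $\gate_0|_{E_j}$ is a gate map between adjacent edges, followed possibly by one to which the inductive hypothesis applies. Applying it to a $C_0$--near point of $E_j$, we get a near point
\[y\in F=\gate_0(E_j).\]
Similarly, let $i\le m-1$ be greatest with $P_{im}=P$. By the same reasoning,
\[x'=\gate_i(x)\in F'=\gate_i(E_m)\]
is near. By (G), applied to the sides of the carriers which face each other, $F$ and $F'$ are standard cosets with stabilizer $P$. Hence $x'$ and $y$ lie in $\Pi(P)$.

The point $\gate_0(x)=\gate_0(x')$ belongs to $F$. It also lies on a geodesic from $x'$ to $y$, because $y\in E_0$. If $P$ is trivial, then $F=\{y\}$, and $\gate_0(x)$ is near. Otherwise $P$ is conjugate to $A(\Lambda)$ with $\emptyset\ne\Lambda\subset\lk(v)$. Then $v\in\Lambda^\perp$, so the stabilizer of $\Pi(P)$ is a join parabolic. By our hypothesis Lemma \ref{l:uniform} applies to $\Pi(P)$, and again $\gate_0(x)$ is near. This proves the claim.

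\smallskip
It follows that the gate of any $h\in H$ in any $X_w$, with $w\in T$, is uniformly near. This is clear if $h\in X_w$. Otherwise let $e$ and $e'$ be the first and last edges of $[w,ho_v]$. Lemma \ref{l:uniform}, applied to the coset $X_{ho_v}$, shows that $\gate_{e'}(h)$ is uniformly near. By the claim, so is $\gate_e(h)=\gate_e(\gate_{e'}(h))$, and this point is adjacent to the gate of $h$ in $X_w$.

Finally, let $z$ lie on a geodesic between $h_1,h_2\in H$. Then $z\in X_w$ for some $w\in T$, and $z$ lies on a geodesic between the gates of $h_1$ and $h_2$ in $X_w$. By Lemma \ref{l:uniform}, $z$ is uniformly near. So $H$ is convex cocompact.
\end{proof}

\subsection{The algebraic criterion}

\begin{proof}[Proof of Theorem \ref{t:convex}]
Suppose (1) holds. Then the intersection of $H$ with any parabolic subgroup is convex cocompact. This gives (2) and the Howson property. Let $ab\in H$ with $a\in P_1$ and $b\in P_2$, where $P_1\times P_2$ is a join parabolic, and let $g$ lie in a standard coset with this stabilizer. For $j\ge0$ the point $a^jg$ lies on a geodesic from $g$ to $(ab)^jg$. So these points fall into finitely many $H$--orbits, and a positive power of $a$ lies in $H$. Thus (3) holds.

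Proposition \ref{p:joins} says that (2) implies (1).

We prove that (3) implies (1) by induction on $n$. Both conditions in (3) pass to $H\cap P$ for each parabolic $P$, so $H\cap P$ is convex cocompact whenever $P$ is proper. If $\Gamma$ is not a join, then all join parabolics are proper, and Proposition \ref{p:joins} finishes the proof.

Suppose then that $\Gamma$ is a join, and write $\aga=A_1\times A_2$ accordingly. The groups $H_i=H\cap A_i$ are convex cocompact, and hence so is $H_1\times H_2$. It suffices to show that this product has finite index in $H$. By symmetry, it suffices to show that $H_1$ has finite index in the projection $\widehat H_1$ of $H$ to $A_1$.

The subgroup $H_1$ is normal in $\widehat H_1$. As $H$ is factor-closed, each element of $\widehat H_1$ has a positive power in $H_1$. Therefore $\widehat H_1$ lies in the parabolic closure $P$ of $H_1$. Let $F$ be a standard coset with stabilizer $P$, and let $Y\subset F$ be the convex hull of an $H_1$--orbit. Then $Y=H_1Y_0$ for a finite set $Y_0$.

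For $g\in\widehat H_1$, the set $gY\subset F$ is convex and $H_1$--invariant. The finitely many hyperplanes separating $Y$ from $gY$ are permuted by $H_1$ and cross $F$. By Lemma \ref{l:finiteorbit} there are none, so $gY$ meets $Y$. Since $g$ normalizes $H_1$, this gives $g\in H_1Y_0Y_0^{-1}$. Hence the index is finite.
\end{proof}

\section{Special groups and Coxeter groups}\label{s:apps}

\begin{proof}[Proof of Corollary \ref{c:special}]
By \cite{HW}, a finite index subgroup $G_0\le G$ is a convex cocompact subgroup of some $\aga$. For each parabolic $P$, the group $G_0\cap P$ is convex cocompact. So it is finitely generated and undistorted in $G$, and it is quasiconvex in $G$ if $G$ is hyperbolic.

Suppose that $H\le G$ meets each $G_0\cap P$ in a finitely generated group. Then $H\cap G_0$ is a Howson subgroup of $\aga$. By Theorem \ref{t:howson} it is finitely presented and undistorted in $\aga$, and hence undistorted in $G$. The same then holds for $H$. This proves (1), and also the sufficiency in (2), since undistorted subgroups of hyperbolic groups are quasiconvex. Necessity in (2) is Short's theorem \cite{Short}.
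\end{proof}

\begin{proof}[Proof of Corollary \ref{c:coxeter}]
A finitely generated Coxeter group $W$ has a normal subgroup $W_0$ of finite index such that distinct walls of the Davis complex in the same $W_0$--orbit are disjoint \cite{DJ}. There are finitely many orbits of walls, and each has a dual tree. After passing to a further finite index subgroup, we may assume that $W_0$ acts on these trees without inversions.

The stabilizer in $W_0$ of an edge is the centralizer in $W_0$ of the corresponding reflection. The word distance in $W$ counts separating walls, so it is the sum of the distances in the trees. In particular, vertices of the product have finite stabilizers. If $H$ is as in the corollary, then Theorem \ref{t:trees} applies to $H\cap W_0$ and shows that it is undistorted in $W$. Hence so is $H$.
\end{proof}

\end{document}
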